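\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,geometry}
\usepackage[linktocpage=true,colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\swapnumbers
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{question}[subsubsection]{Question}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\Zpbar}{\overline{\mathbb Z}_p}
\newcommand{\Qpbar}{\overline{\mathbb Q}_p}
\newcommand{\Fpbar}{\overline{\mathbb F}_p}
\newcommand{\eps}{\varepsilon}
\newcommand{\univ}{\mathrm{univ}}
\DeclareMathOperator{\Gal}{Gal}
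\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Global loose crystalline lifts]{Loose crystalline lifts of global Galois representations with prescribed ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime, and let $S$ be a finite set of primes containing $p$ and at least one other prime. We show that every $p$-power torsion representation of $G_{\Q,S}$ is a quotient of a lattice in a $p$-adic representation of $G_{\Q,S}$ which is crystalline at $p$. The same holds over every Galois number field. We assume no oddness, self-duality or irreducibility, and we allow no auxiliary ramification. For the proof, we encode an arbitrary finite Galois group in the monomial action of a family of odd symplectic Artin representations. We then lift their reductions by the method of Khare and Wintenberger.
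\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview and main theorem}
Let $p$ be a prime, $K$ a number field, and $S$ a finite set of rational primes containing $p$. Let $K_S$ be the maximal extension of $K$ unramified at the finite places not above $S$, and put $G_{K,S}:=\Gal(K_S/K)$. A \emph{torsion representation} is a $\Z_p$-module of finite cardinality with a continuous Galois action. A \emph{loose crystalline lift} of a torsion representation $T$ of $G_{K,S}$ is an equivariant surjection $\Lambda\twoheadrightarrow T$, where $\Lambda$ is a stable lattice in a $p$-adic representation of $G_{K,S}$ which is crystalline at all places above $p$. The rank of $\Lambda$ is not prescribed.

The terminology is that of Gao and Liu, who proved that such lifts always exist for the Galois group of a $p$-adic field \cite[\S 3.3]{GL}; see \cite[\S 5]{CL} for earlier work on the local problem. We study the global problem.

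\begin{question}\label{question}
Does every torsion representation of $G_{K,S}$ have a loose crystalline lift?
\end{question}

Every $T$ is a quotient of a permutation lattice, but that lattice is not crystalline once $T$ is ramified above $p$. So the point is to remove the bad reduction at $p$ without creating any outside $S$. Our main theorem is the following.

\begin{theorem}\label{thm-main}
Suppose that $p$ is odd and that $S\neq\{p\}$. Suppose that $K/\Q$ is Galois, or that $K/\Q$ is unramified outside $S$. Then every torsion representation of $G_{K,S}$ has a loose crystalline lift.
\end{theorem}

We deduce it from a statement about the number fields cut out by crystalline representations.

\begin{theorem}\label{thm-field}
Let $p$ be an odd prime, $\ell\neq p$ any prime, and $F/\Q$ any finite Galois extension. There is a continuous representation $\rho:G_\Q\to\GL_d(\Z_p)$, for some $d$, such that
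\begin{enumerate}
\item $\rho$ is crystalline at $p$;
\item $\rho|_{G_F}$ is unramified at all finite places not dividing $p\ell$;
\item $F$ is contained in the field cut out by $\rho\bmod p$.
\end{enumerate}
\end{theorem}

In particular, $G_{\Q,\{p,\ell\}}$ acts faithfully on the sum of its $p$-adic representations which are crystalline at $p$.

\begin{remark}
\begin{enumerate}
\item We do not settle Question \ref{question} for $p=2$ or for $S=\{p\}$. Over $\Q$ these are the only remaining cases. We do not know a place where the question is stated in print in its global form.
\item The prime $\ell$ is fixed in advance and does not depend on $T$. The same hypothesis $S\ne\{p\}$ appears in the theorem of Chenevier and Clozel \cite{CC} that $G_{\Q_p}\to G_{\Q,S}$ is injective. Combining the two results shows that, for odd $p$, the local lifts of \cite{GL} can be found inside representations of $G_{\Q,\{p,\ell\}}$; see Corollary \ref{cor-local}.
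\item The automorphy theorems of Thorne \cite{Th12} that we need are stated for residual representations with adequate image, and ours need not have adequate image. In \S\ref{sec-TW} we prove directly the consequence of adequacy on which his proofs rest. This is the one place where we rely on the proof of a cited theorem, and not only on its statement.
\end{enumerate}
\end{remark}

\subsection{Why loose lifts?}
There are two main methods for constructing geometric lifts of the same rank as a given residual representation.

The first is due to Ramakrishna \cite{Ram}. It was developed in great generality by Fakhruddin, Khare and Patrikis \cite{FKP21,FKP22}, and applied to representations modulo $p^n$ by Nikoloski and Patrikis \cite{NP}. It enlarges $S$, and it needs an oddness hypothesis to produce geometric lifts.

The second is due to Khare and Wintenberger \cite{KW}; see \cite{BLGGT,BG,PT}, and the recent work \cite{EGPZ} in dimension two. It keeps $S$ fixed, but it applies to representations over totally real or CM fields which are odd, irreducible, and self-dual in a suitable sense.

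Some such hypotheses are unavoidable if the rank is fixed. Calegari \cite{Cal} showed that, under mild assumptions, an even two-dimensional representation of $G_\Q$ has no geometric lift with distinct Hodge--Tate weights. Luo \cite[Thm.~1.7]{Luo} found a representation $G_{\Q,S}\to\GL_2(\F_5)$, with $S=\{5,47,83\}$, which has no lift to characteristic zero unramified outside $S$. Theorem \ref{thm-main} shows that these obstructions disappear when the rank is allowed to grow.

If $F$ is unramified outside $p\ell$, the Fontaine--Mazur conjecture suggests that the representation in Theorem \ref{thm-field} comes from a motive over $\Z[1/\ell]$. We do not construct such a motive. Granting it, the theorem says that good reduction at $p$ puts no restriction on the number fields generated by mod $p$ realizations, as long as the weights are unbounded.

\subsection{Strategy of proof}
We do not try to lift a representation of $\Gal(F/\Q)$ itself. We put a tower of extensions on top of $F$: first a Kummer extension $L/F$ of exponent $p$, and then two abelian $\ell$-extensions unramified outside $\ell$. The top of the tower carries a monomial Artin representation $r$ of the Galois group of a real cyclotomic field. As $r$ varies, the permutations of its coordinate lines detect $\Gal(F/\Q)$.

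Whatever the group $\Gal(F/\Q)$ is, the reduction $\bar r$ has three useful properties.
\begin{itemize}
\item It is symplectic with totally odd multiplier, so its crystalline deformation rings have dimension at least one.
\item Locally at $p$ it is a sum of two Lagrangians, so the theorem of Emerton and Gee for general linear groups gives symplectic local lifts.
\item A normal $\ell$-subgroup of its image acts with only two constituents, which lets us find Taylor--Wiles primes.
\end{itemize}
We then show that the deformation ring is finite over $\Z_p$. This part follows \cite{KW,BLGGT}, and uses Harris's tensor product trick \cite{Har}; for a similar combination with the dimension bound of \cite{BG}, see \cite{PT}. Finally we induce to $\Q$ along an extension unramified at $p$, as is done locally in \cite[\S 3.3]{GL}, and recover $T$ from polynomial functions on the image.

\subsection{Structure of the paper}
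In \S\ref{sec-def}, we recall what we need on deformation rings and automorphy. In \S\ref{sec-TW}, we define good representations and construct Taylor--Wiles primes for them. In \S\ref{sec-Artin}, we build the monomial representations. In \S\ref{sec-main}, we lift them and prove the main theorem.

\subsection{Notations}

\subsubsection{Galois representations}
From now on $p$ is odd, and all representations are continuous. We write $\zeta_m$ for a primitive $m$-th root of unity, and $\eps$ for the $p$-adic cyclotomic character, which has Hodge--Tate weight $1$. A de Rham representation is \emph{regular} if its labelled weights are distinct at each embedding. For a finite place $v$, we write $G_v\supset I_v$ for decomposition and inertia groups. ``Unramified outside'' always refers to finite places.

\subsubsection{Coefficients}
We let $\cO$ be the ring of integers of a finite extension of $\Q_p$ in $\Qpbar$, with residue field $k$. We enlarge $\cO$ freely. A bar denotes reduction modulo the maximal ideal. We fix an isomorphism $\iota:\Qpbar\simeq\mathbb C$.

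\section{Deformation rings and automorphy}\label{sec-def}
In this section, we state the known results which enter the proof.

\subsection{Local lifts}\label{subsec-local}
Let $H/\Q_p$ be finite, and let $\rho_1,\rho_2:G_H\to\GL_m(\Zpbar)$ be crystalline. We write $\rho_1\sim\rho_2$ if they have equivalent reductions and the same labelled weights, and lie on the same irreducible component of the geometric generic fibre of the crystalline lifting ring. We use the following facts from \cite[\S 1.4]{BLGGT}.
\begin{itemize}
\item The relation $\sim$ is an equivalence relation on isomorphism classes. It is compatible with direct sums, tensor products, duals, and restriction to finite extensions of $H$.
\item If $\eta$ is an unramified character with trivial reduction, then $\rho_1\sim\rho_1\otimes\eta$.
\item If $\rho_1$ is regular and ordinary, and $\rho_1\sim\rho_2$, then $\rho_2$ is ordinary.
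\end{itemize}
One calls $\rho_1$ \emph{potentially diagonalizable} if $\rho_1|_{G_{H'}}\sim\psi_1\oplus\dots\oplus\psi_m$ for some finite extension $H'/H$ and crystalline characters $\psi_i$.

\begin{theorem}[{\cite[Thm.~6.4.4]{EG}}]\label{thm-EG}
Every representation $G_H\to\GL_m(\Fpbar)$ has a lift to $\GL_m(\Zpbar)$ which is crystalline, regular and potentially diagonalizable.
\end{theorem}

\subsection{Symplectic deformation rings}

\subsubsection{}\label{setup}
Let $D^+$ be a totally real field, and let $\bar r:G_{D^+}\to\GSp_n(k)$ be absolutely irreducible on $G_{D^+(\zeta_p)}$. Let $\mu:G_{D^+}\to\cO^\times$ be a totally odd de Rham character lifting the multiplier of $\bar r$. Let $\Sigma$ be a finite set of finite places, containing those above $p$ and those where $\bar r$ or $\mu$ ramifies.

For $v\in\Sigma$, suppose we are given a lift $\rho_v:G_v\to\GSp_n(\cO)$ of $\bar r|_{G_v}$ with multiplier $\mu$, which is crystalline and regular if $v\mid p$. Consider the ring of symplectic lifts with multiplier $\mu$; if $v\mid p$, take its crystalline quotient with the Hodge type of $\rho_v$. Choose an irreducible component of the generic fibre through $\rho_v$, which we may assume to be geometrically irreducible. Let $R_v$ be the corresponding reduced $\cO$-flat quotient.

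Let $R$ be the universal ring for symplectic deformations of $\bar r$ with multiplier $\mu$ which are unramified outside $\Sigma$, and which factor through $R_v$ at each $v\in\Sigma$. Let $r^{\univ}$ be the universal deformation.

\begin{theorem}[{\cite[Prop.~4.2.6]{BG}}]\label{thm-BG}
The ring $R$ has Krull dimension at least one.
\end{theorem}

The oddness hypothesis of \emph{loc.\ cit.} holds because an involution with multiplier $-1$ has centralizer $\GL_{n/2}$ in $\mathrm{Sp}_n$. The required vanishing of invariants in $\mathfrak{sp}_n$ and $\mathfrak{sp}_n^\vee(1)$ follows from irreducibility on $G_{D^+(\zeta_p)}$.

The next lemma is standard; compare \cite[Lem.~1.2.3]{BLGGT}.

\begin{lemma}\label{lem-finite}
Let $D/D^+$ be finite, and let $t:G_D\to\GL_e(\cO)$ be such that $\bar r|_{G_D}\otimes\bar t$ is absolutely irreducible. Suppose that the deformation $r^{\univ}|_{G_D}\otimes t$ arises by base change from a deformation over a finite local $\cO$-algebra $R'$. Then $R$ is finite over $\cO$, and $R$ has a $\Zpbar$-point.
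\end{lemma}

\begin{proof}
By Schur's lemma, a matrix which conjugates one symplectic lift of $\bar r$ into another with the same multiplier lies in $\GSp_n$. Hence $R$ is a quotient of the deformation ring of $\bar r$ as a $\GL_n$-valued representation. In particular, $R$ is topologically generated by traces.

Over $\bar R:=R/\mathfrak m_{R'}R$, the representation $r^{\univ}$ is trivial on the open subgroup $\ker(\bar r|_{G_D})\cap\ker\bar t$. So in a quotient domain of $\bar R$ all traces are algebraic over $k$, and hence lie in $k$. Thus $\bar R$ has dimension zero. By the topological Nakayama lemma, $R$ is finite over $R'$, and hence over $\cO$. Theorem \ref{thm-BG} now gives $R[1/p]\neq0$.
\end{proof}

\subsection{Automorphy theorems}
We call a Galois representation \emph{automorphic} if it comes from a regular algebraic, cuspidal, polarized automorphic representation $\pi$, and \emph{ordinarily automorphic} if $\pi$ can be taken $\iota$-ordinary. Both properties are preserved by finite order twists, and by solvable totally real or CM base change as long as the representation stays irreducible; see \cite[\S\S 2.1--2.2]{BLGGT}.

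\begin{theorem}[{\cite[Thm.~3.1.2]{BLGGT}}]\label{thm-pot}
Let $D^+$ be totally real, let $M/D^+$ be finite Galois, and let $\bar s:G_{D^+}\to\GSp_n(\Fpbar)$ have multiplier $\bar\eps^{\,1-n}$. Then there is a finite totally real extension of $D^+$, linearly disjoint from $M$, over which $(\bar s,\bar\eps^{\,1-n})$ is ordinarily automorphic.
\end{theorem}

\subsubsection{Polarized deformations}\label{polarized}
Let $D$ be an imaginary CM field with maximal totally real subfield $D^+$. Let $\bar s:G_D\to\GL_m(k)$ be absolutely irreducible and polarized, with totally odd multiplier $\bar\nu:G_{D^+}\to k^\times$. Then $\bar s$ extends to a homomorphism from $G_{D^+}$ to the group $\mathcal G_m(k)$ of \cite[\S 2.1]{CHT}. This makes $\ad\bar s=\mathfrak{gl}_m(k)$ a $G_{D^+}$-module.

Given a lift $\nu$ of $\bar\nu$, a \emph{polarized deformation with multiplier $\nu$} is a deformation $s$ of $\bar s$ with $s^c\simeq s^\vee\otimes\nu$. These are the same as the $\mathcal G_m$-valued deformations with multiplier $\nu$. Indeed, the pairing on $s$ lifting that on $\bar s$ is symmetric, and is unique up to a scalar congruent to $1$, which is a square.

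Suppose that $\bar s$ is the restriction of a symplectic representation of $G_{D^+}$ with multiplier $\bar\nu$, and let $x^*$ denote the symplectic adjoint of a matrix $x$. Then $g\in G_{D^+}\smallsetminus G_D$ acts on $\ad\bar s$ by
\begin{equation}\label{eq-ad}
x\longmapsto-\bar s(g)\,x^*\,\bar s(g)^{-1};
\end{equation}
see \cite[\S 1.1]{BLGGT}.

\begin{theorem}[{\cite[Thms.~10.2, 9.1, 10.1]{Th12}}]\label{thm-Thorne}
Let $D$ be an imaginary CM field with $\zeta_p\notin D$. Let $s_0:G_D\to\GL_m(\cO)$ be automorphic with multiplier $\nu_0$. Let $\Sigma$ be a finite set of places of $D^+$ split in $D$, containing those above $p$, outside which $s_0$ is unramified. Choose a place $\tilde v$ of $D$ above each $v\in\Sigma$. Assume that $\bar s_0(G_{D(\zeta_p)})$ is adequate.
\begin{enumerate}
\item Suppose that $s_0$ is ordinarily automorphic, and let $\nu$ be a de Rham lift of $\bar\nu_0$ unramified outside $\Sigma$. Consider the polarized deformations of $\bar s_0$ with multiplier $\nu$ which are unramified outside $\Sigma$, and semistable ordinary of fixed regular weights at each $\tilde v\mid p$. Their universal ring is finite over $\cO$.
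\item In the situation of \textup{(1)}, every such deformation over $\Zpbar$ is automorphic.
\item Suppose that $s_0$ is crystalline above $p$ and unramified outside $p$. Consider the polarized deformations of $\bar s_0$ with multiplier $\nu_0$ which are unramified outside $p$, and which lie at each $\tilde v\mid p$ on the component of the crystalline lifting ring through $s_0|_{G_{\tilde v}}$. Their universal ring is finite over $\cO$.
\end{enumerate}
\end{theorem}

We will also use the following consequence of \cite[Lem.~4.1.2]{CHT}. A totally real field has a solvable totally real Galois extension which is linearly disjoint from a given finite extension, and whose completions at finitely many given finite places contain given local extensions.

\section{Good representations and Taylor--Wiles primes}\label{sec-TW}
An adequate group has no quotient of order $p$. On the other hand, if the field cut out by a representation contains $2^{1/p}$, then the image of $G_{D(\zeta_p)}$ has such a quotient for every CM field $D$. In this section, we therefore replace adequacy by a condition which allows these quotients.

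\subsection{Good representations}

\begin{defn}\label{def-good}
Let $D^+$ be totally real, and let $M/D^+$ be finite Galois with $\zeta_p\in M$. Let $\bar s:\Gal(M/D^+)\to\GSp_m(k)$ be a representation whose multiplier is a totally odd quadratic character $\delta$. We say that $\bar s$ is \emph{$M$-good} if the following hold.
\begin{enumerate}[label=(G\arabic*)]
\item There is a normal subgroup $P\subset\Gal(M/D^+)$ of order prime to $p$, on which $\delta$ and $\bar\eps$ are trivial, such that $\bar s|_P=W\oplus W'$ with $W,W'$ Lagrangian, absolutely irreducible and non-isomorphic. An element $g$ interchanges $W$ and $W'$ exactly when $\delta(g)=-1$.
\item The character $\delta$ is nontrivial on $G_{D^+(\zeta_p)}$.
\item $H^1(\Gal(M/D^+),k(\delta\bar\eps))=0$.
\end{enumerate}
\end{defn}

Conditions (G1) and (G2) imply that $\bar s$ is absolutely irreducible on $G_{D^+(\zeta_p)}$. Also $p\nmid m$, because $\dim W$ divides $|P|$.

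\begin{lemma}\label{lem-good}
\begin{enumerate}
\item If $\bar s$ satisfies \textup{(G1)} and \textup{(G2)}, then it becomes $M$-good over some totally real field $D_1^+$ with $D^+\subset D_1^+\subset M$.
\item If $\bar s$ is $M$-good, and $D_1^+/D^+$ is a finite totally real extension linearly disjoint from $M$, then $\bar s|_{G_{D_1^+}}$ is $MD_1^+$-good.
\item Suppose that $\bar s$ is $M$-good. Let $\bar\tau$ be an orthogonal representation of $G_{D^+}$, with image of order prime to $p$, which is absolutely irreducible on $G_M$. Let $M'$ be the extension of $M$ cut out by $\bar\tau$. Then $\bar s\otimes\bar\tau$ is $M'$-good.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $D_1^+$ maximal among the totally real subfields of $M$ of $p$-power degree over $D^+$. A subgroup of $p$-power index contains $P$, and surjects onto every quotient of order prime to $p$. So (G1) and (G2) still hold.

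Suppose that there is a nonzero class in $H^1(\Gal(M/D_1^+),\F_p(\delta\bar\eps))$. It defines an affine action on $\F_p$ without a fixed point, and such an action is transitive. Since $\delta\bar\eps$ is totally even, every complex conjugation acts by a translation of order at most two, hence trivially. The stabilizer of a point therefore gives a totally real extension of $D_1^+$ of degree $p$ in $M$. This contradicts maximality.

(2) The Galois group does not change.

(3) Let $P'$ be the preimage of $P$ in $\Gal(M'/D^+)$. It has order prime to $p$. Its subgroup $\Gal(M'/M)$ acts trivially on $\bar s$ and absolutely irreducibly on $\bar\tau$. Hence the commutant of $P'$ on $\bar s\otimes\bar\tau$ is the commutant of $P$ on $\bar s$. This gives (G1) for the Lagrangians $W\otimes\bar\tau$ and $W'\otimes\bar\tau$. Condition (G2) is unchanged, and so is the group in (G3), since $p\nmid[M':M]$.
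\end{proof}

\subsection{Taylor--Wiles primes}
We assume that $k$ contains the eigenvalues of all elements in the image of $\bar s$. If $\bar s(\sigma)$ is semisimple, we write $e_{\sigma,\alpha}$ for the projector onto its $\alpha$-eigenspace.

\begin{prop}\label{prop-TW}
Let $\bar s$ be $M$-good, and let $D/D^+$ be a totally imaginary quadratic extension not contained in $M$. Give $\ad\bar s$ the action of \S\ref{polarized}.
\begin{enumerate}
\item We have $\zeta_p\notin D$, and $\bar s|_{G_{D(\zeta_p)}}$ is absolutely irreducible. The modules $\ad\bar s$ and $\ad\bar s(1)$ have no nonzero $G_{D^+}$-invariants.
\item Let $N\ge1$, and let $\phi$ be a cocycle with nonzero class in $H^1(G_{D^+},\ad\bar s(1))$. Then there is $\sigma\in G_{D(\zeta_{p^N})}$ such that $\bar s(\sigma)$ is semisimple and
\[
\tr\bigl(e_{\sigma,\alpha}\,\phi(\sigma)\bigr)\neq0
\]
for some eigenvalue $\alpha$ of $\bar s(\sigma)$.
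\end{enumerate}
\end{prop}

\begin{proof}
Put $M_N:=MD(\zeta_{p^N})$ and $\Delta:=\Gal(M_N/D^+)$. Let $\delta_D$ be the quadratic character of $D/D^+$. Since $[M(\zeta_{p^N}):M]$ is odd, we have
\[
\Delta=\Gal(M(\zeta_{p^N})/D^+)\times\Gal(D/D^+).
\]
The subgroup $\Gal(M_N/M)$ is central, because $D(\zeta_{p^N})/D^+$ is abelian.

\textbf{Step 1.} \emph{An irreducible subgroup of order prime to $p$.}
The preimage of $P$ in the first factor of $\Delta$ is a central extension of $P$ by a $p$-group, so it is a direct product. Thus $P$ lifts to a normal subgroup of $\Delta$, still denoted by $P$, which fixes $D(\zeta_{p^N})$.

By (G2), there is $g\in\Delta$ which fixes $D(\zeta_{p^N})$ and has $\delta(g)=-1$. Replacing $g$ by an odd power, we may assume that its order is a power of $2$. Then $P_1:=P\langle g\rangle$ has order prime to $p$, and acts absolutely irreducibly by (G1).

If $\zeta_p$ were in $D$, we would have $D=D^+(\zeta_p)\subset M$. The $G_{D(\zeta_p)}$-invariants of $\ad\bar s$ are the scalars, on which $G_{D^+}$ acts by $\delta_D$. Both $\delta_D$ and $\delta_D\bar\eps$ are nontrivial, so (1) follows.

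\textbf{Step 2.} \emph{We show that $H^1(\Delta,\ad\bar s(1))=0$.}
The space $(\ad\bar s)^P$ is spanned by the identity and by the element $z$ which is $1$ on $W$ and $-1$ on $W'$. As $W$ and $W'$ are Lagrangian, $z^*=-z$. So \eqref{eq-ad} gives $(\ad\bar s)^P=k(\delta_D)\oplus k(\delta)$. Since $p\nmid|P|$, we obtain
\[
H^1(\Delta,\ad\bar s(1))=H^1(\Delta,k(\delta_D\bar\eps))\oplus H^1(\Delta,k(\delta\bar\eps)).
\]
The first summand vanishes because the central subgroup $\Gal(D/D^+)$ acts nontrivially on the coefficients. For the second, use inflation and restriction for $\Gal(M_N/M)$. The inflation term vanishes by (G3). The restriction term vanishes because $\Gal(M_N/M)$ is central, while $\delta\bar\eps\neq1$ by (G2).

\textbf{Step 3.} \emph{The element $\sigma$.}
By Step 2, there is $\sigma_1\in G_{M_N}$ with $\phi(\sigma_1)\neq0$. The elements of $\bar s(P_1)$ are semisimple and span the matrix algebra, so their eigenprojectors span it too. Hence $\tr(e_{\sigma_0,\alpha}\phi(\sigma_1))\neq0$ for some $\sigma_0\in G_{D(\zeta_{p^N})}$ with image in $P_1$, and some $\alpha$. Now $\bar s(\sigma_1\sigma_0)=\bar s(\sigma_0)$ and $\phi(\sigma_1\sigma_0)=\phi(\sigma_1)+\phi(\sigma_0)$. So one of $\sigma_0$ and $\sigma_1\sigma_0$ has the required property.
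\end{proof}

\begin{cor}\label{cor-Thorne}
Theorem \ref{thm-Thorne} remains true if adequacy is replaced by the following assumption: $\bar s_0$ is the restriction of an $M$-good representation of $G_{D^+}$ with multiplier $\bar\nu_0$, and $D\not\subset M$.
\end{cor}

\begin{proof}
Beyond absolute irreducibility and $p\nmid m$, adequacy enters the proofs in \cite{Th12} only through the construction of Taylor--Wiles data in \cite[Prop.~4.4]{Th12}. Thorne uses the same observation in \cite[\S 7]{Th17} to weaken the definition of adequacy.

The proof of that proposition has two parts. The first counts generators of a deformation ring, and uses the vanishing of invariants in Proposition \ref{prop-TW}(1). The second kills the dual Selmer group one class at a time, and is reduced by the Chebotarev density theorem to the statement of Proposition \ref{prop-TW}(2).

Before applying it, the proofs twist by a character and make solvable CM base changes. A twist changes neither $\ad\bar s_0$ nor the eigenprojectors. The base changes can be taken of the form $DD_1^+$ with $D_1^+$ linearly disjoint from $MD$ over $D^+$. They then preserve our assumption, by Lemma \ref{lem-good}(2).
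\end{proof}

\section{Monomial representations}\label{sec-Artin}
In this section, we attach symplectic Artin representations to an arbitrary Galois number field. We fix a prime $\ell\neq p$, and put $E:=\Q(\zeta_{2\ell})$. This is a CM field ramified only at $\ell$. Let $E^+$ be its maximal totally real subfield, and let $\delta$ be the quadratic character of $E/E^+$. We fix a finite Galois extension $F/\Q$ containing $E(\zeta_p)$.

\subsection{A Kummer extension}
Put
\[
L:=F\bigl((\cO_F^\times)^{1/p}\bigr),\qquad V:=\Gal(L/F),\qquad\Gamma:=\Gal(L/E^+).
\]
The field $L$ is Galois over $\Q$, and $L/F$ is unramified outside $p$. By Kummer theory,
\[
\widehat V:=\Hom(V,\F_p)\simeq(\cO_F^\times\otimes\F_p)(-1)
\]
as a $\Gal(F/\Q)$-module. Fix a complex conjugation $c\in\Gamma$.

\begin{lemma}\label{lem-units}
The group $\Gal(F/\Q(\zeta_p))$ acts faithfully on $\widehat V$. The space $\widehat V$ is spanned by the elements $\lambda$ with $c\lambda\neq\lambda$.
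\end{lemma}

\begin{proof}
Let $U$ be $\cO_F^\times$ modulo torsion. By Dirichlet's theorem, $(U\otimes\mathbb R)\oplus\mathbb R$ is the permutation representation on the archimedean places of $F$.

Suppose that $g\in\Gal(F/\Q(\zeta_p))$ acts trivially on $\widehat V$. Then it acts trivially on $U/pU$, and hence on $U$ by Minkowski's lemma, since $p$ is odd. So $g$ fixes every archimedean place. A nontrivial such element is a complex conjugation, which does not fix $\zeta_p$. Thus $g=1$.

The field $F$ has at least two archimedean places, and $c$ fixes one of them. So $c$ has the eigenvalue $1$ on $U\otimes\Z_p$, and hence the eigenvalue $-1$ on $\widehat V$. Its fixed vectors therefore form a proper subspace, and the complement of a proper subspace spans.
\end{proof}

\subsection{Construction of the representations}

\begin{theorem}\label{thm-Artin}
Let $\lambda\in\widehat V$ satisfy $c\lambda\neq\lambda$. There is a representation $r:G_{E^+}\to\GSp_n(\cO)$, with finite image and multiplier $\delta$, which has the following properties. Here $M$ denotes the extension of $L$ cut out by $r$.
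\begin{enumerate}
\item The extension $M/L$ has $\ell$-power degree, and is unramified outside $\ell$.
\item The reduction $\bar r$ satisfies \textup{(G1)} and \textup{(G2)} with respect to $M$.
\item For each $v\mid p$, $\bar r|_{G_v}$ is a direct sum of two $G_v$-stable Lagrangians.
\item The kernel of $\bar r$ fixes $\lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Step 1.} \emph{A simple module in characteristic $\ell$.}
View $\lambda$ as a nontrivial character $V\to\overline{\F}_\ell^\times$. It occurs in the regular representation of $\Gamma$. So it occurs in $A\otimes\overline{\F}_\ell$ for some simple $\F_\ell[\Gamma]$-module $A$. An element of $\Gamma$ which acts trivially on $A$ fixes $\lambda$. In particular $c$ acts nontrivially on $A$, and $|A|\ge3$.

The proper submodule $A^V$ is zero. The normal subgroup $V$ has order prime to $\ell$ and fixes $\zeta_\ell$. Hence
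\begin{equation}\label{eq-vanish}
H^0(\Gamma,A)=H^0(\Gamma,A^\vee(1))=H^1(\Gamma,A)=0.
\end{equation}

\textbf{Step 2.} \emph{An affine extension.}
Let $\mathcal H\subset H^1(G_{E^+},A)$ be the group of classes unramified outside $\ell$. We apply the Greenberg--Wiles formula \cite[Thm.~8.7.9]{NSW}. Its global factor is $1$ by \eqref{eq-vanish}. A finite place not above $\ell$ contributes $1$. The places above $\ell$ together contribute at least $|A|^{[E^+:\Q]}$, by the local Euler characteristic formula. A real place $v$, with complex conjugation $c_v$, contributes at least $|A^{c_v}|^{-1}$. Therefore
\[
|\mathcal H|\ \ge\ \prod_{v\mid\infty}\frac{|A|}{|A^{c_v}|}\ >\ 1 .
\]

Let $x$ be a cocycle with nonzero class in $\mathcal H$. By \eqref{eq-vanish}, its restriction to $G_L$ is a nonzero $\Gamma$-equivariant homomorphism to $A$. This is surjective because $A$ is simple. So $x$ defines a surjection $G_{E^+}\to A\rtimes\Gamma$. Let $L'$ be the field it cuts out, and let $B\subset L'$ be the fixed field of $\Gamma$. Then
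\[
[B:E^+]=|A|,\qquad E\not\subset B,\qquad\Gal(L'/L)=A,
\]
and $L'/L$ is unramified outside $\ell$.

\textbf{Step 3.} \emph{An anticyclotomic character.}
For $B'\in\{E^+,B\}$, let $Y(B')$ be the space of continuous homomorphisms $y:G_{B'E}\to\Q_\ell$ such that
\[
y(ghg^{-1})=\delta(g)\,y(h)\qquad(g\in G_{B'},\ h\in G_{B'E}).
\]
These are automatically unramified outside $\ell$. Let $(r_1,r_2)$ be the signature of $B'$, and take minus parts for $\Gal(B'E/B')$. The minus part of the local units of $B'E$ above $\ell$ has rank $[B':\Q]$. The minus part of the global units has rank $r_2$. So class field theory gives
\[
r_1+r_2\le\dim Y(B')\le[B':\Q].
\]
Hence $\dim Y(B)\ge\frac12|A|\,[E^+:\Q]>\dim Y(E^+)$. Choose $y\in Y(B)$, with values in $\Z_\ell$, which is not the restriction of an element of $Y(E^+)$. Put $y':=y|_{G_{L'}}$.

The group $A\rtimes\Gamma$ acts on $\Hom(G_{L'},\Q_\ell)$, and $\Gamma$ acts on $y'$ through $\delta$. So the stabilizer in $A$ of the line $\Q_\ell y'$ is a $\Gamma$-submodule. Suppose that it is all of $A$. Then $A$ acts on this line by a $\Gamma$-invariant character, which is trivial because $A$ is simple and nontrivial. Thus all of $G_{E^+}$ acts on $y'$ through $\delta$. As the coefficients are in $\Q_\ell$, the homomorphism $y'$ then extends to an element of $Y(E^+)$. Its restriction to $G_{BE}$ agrees with $y$ on an open subgroup, so it equals $y$. This contradicts the choice of $y$.

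So the stabilizer is trivial, and the $2|A|$ homomorphisms $\pm a\cdot y'$, for $a\in A$, are distinct. Choose $j$ so that they stay distinct modulo $\ell^j$, and define
\[
\chi:=\zeta_{\ell^j}^{\,y}:G_{BE}\longrightarrow\cO^\times .
\]

\textbf{Step 4.} \emph{The representation.}
Put $\xi:=\Ind_{G_{BE}}^{G_B}\chi$. The transfer of $y$ to $G_B$ is zero. Indeed, it vanishes on $G_{BE}$ by the definition of $Y(B)$, and it takes values in a torsion-free group. So $\det\xi=\delta|_{G_B}$, which means that $\xi$ is symplectic with multiplier $\delta|_{G_B}$. Since $\delta$ is defined on $G_{E^+}$, the representation
\[
r:=\Ind_{G_B}^{G_{E^+}}\xi=\Ind_{G_{BE}}^{G_{E^+}}\chi
\]
is symplectic with multiplier $\delta$, for the form
\[
\langle f,f'\rangle=\sum_{g\in G_B\backslash G_{E^+}}\delta(g)\,\langle f(g),f'(g)\rangle_\xi .
\]
It has dimension $n=2|A|$. Writing $\chi_a$ for the conjugate of $\chi|_{G_{L'}}$ by $a$, we have
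\begin{equation}\label{eq-lines}
r|_{G_{L'}}=\bigoplus_{a\in A}\bigl(\chi_a\oplus\chi_a^{-1}\bigr).
\end{equation}
These $n$ characters are distinct and have $\ell$-power order, so their reductions are distinct.

\textbf{Step 5.} \emph{Verification of the properties.}
Property (1) follows from \eqref{eq-lines} and Step 2.

For (2), take $P=\Gal(M/L)$. Let $W$ be the sum of the lines $\bar\chi_a$, and $W'$ the sum of the lines $\bar\chi_a^{-1}$. The group $G_L$ permutes each of these two sets of lines transitively. So $W$ and $W'$ are absolutely irreducible and non-isomorphic on $P$. They are Lagrangian because the form pairs $\bar\chi_a$ only with $\bar\chi_a^{-1}$. They are preserved by $G_E$ and interchanged by its other coset. This proves (G1). Condition (G2) holds because $E/E^+$ is ramified above $\ell$, while $E^+(\zeta_p)/E^+$ is not.

For (3), let $u\mid p$ be a place of $B$. The representation $\bar\xi|_{G_u}$ is unramified, with image of order prime to $p$. So it is a sum $\alpha_u\oplus\beta_u$ of two characters. By Mackey's formula, $\bar r|_{G_v}$ is the orthogonal sum of the $\Ind_{G_u}^{G_v}\bar\xi$ for $u\mid v$. The required Lagrangians are $\bigoplus_u\Ind_{G_u}^{G_v}\alpha_u$ and $\bigoplus_u\Ind_{G_u}^{G_v}\beta_u$.

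Finally, $\ker\bar r$ acts trivially on the set $G_{E^+}/G_B$, which is $A$ with its affine action. So it acts trivially on the module $A$, and (4) follows from Step 1.
\end{proof}

\section{Crystalline lifts and main theorem}\label{sec-main}
In this section, we lift the reductions of the representations of \S\ref{sec-Artin} to crystalline representations, and then deduce the theorems of the introduction.

\subsection{Lifts with prescribed ramification}

\begin{theorem}\label{thm-lift}
Let $D^+$ be totally real. Let $r:G_{D^+}\to\GSp_n(\cO)$ have finite image, and suppose that its multiplier is a totally odd quadratic character $\delta$ unramified above $p$. Suppose that $\bar r$ satisfies \textup{(G1)} and \textup{(G2)} for some $M$, and that $\bar r|_{G_v}$ is a direct sum of two $G_v$-stable Lagrangians for each $v\mid p$. Then $\bar r$ has a lift $\rho:G_{D^+}\to\GSp_n(\cO)$ such that
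\begin{itemize}
\item $\rho$ is crystalline and regular at each $v\mid p$;
\item $\rho$ is trivial on $J_v:=\ker(r|_{I_v})$ for each finite $v\nmid p$.
\end{itemize}
\end{theorem}

\begin{proof}
We define a deformation ring over $D^+$ in Step 1. The remaining steps show that it is finite over $\cO$. The field extensions made in those steps serve only this purpose, so their ramification does not matter.

\textbf{Step 1.} \emph{The deformation problem.}
For $v\mid p$, write $\bar r|_{G_v}=\bar X_v\oplus\bar X_v^\vee\otimes\delta$ with both summands Lagrangian. Let $X_v$ be a lift of $\bar X_v$ given by Theorem \ref{thm-EG}. Choose a large multiple $w$ of $2(p-1)$, and put
\[
\mu:=\delta\eps^w,\qquad\rho_v:=X_v\oplus(X_v^\vee\otimes\mu).
\]
Then $\rho_v$ is a symplectic lift with multiplier $\mu$. It is crystalline and potentially diagonalizable, and it is regular because $w$ is large.

Let $\Sigma$ consist of the places above $p$ and those where $r$ ramifies. For $v\in\Sigma$ not above $p$, put $\rho_v:=(r\otimes\eps^{w/2})|_{G_v}$. Let $R_v$ and $R$ be as in \S\ref{setup}.

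We claim that the universal lift over $R_v$ is trivial on $J_v$ when $v\nmid p$. Consider a lift of $\rho_v[1/p]$ to a local Artinian $\cO[1/p]$-algebra. The ratios of its Frobenius eigenvalues are roots of unity, so its monodromy operator is zero. Hence inertia acts through a finite group. As $J_v$ acts unipotently, it acts trivially. Thus the closed locus where $J_v$ acts trivially contains the formal neighbourhood of $\rho_v$ in the generic fibre, and so contains every component through $\rho_v$. This proves the claim.

It therefore suffices to show that $R$ has a $\Zpbar$-point.

\textbf{Step 2.} \emph{Potential automorphy.}
By Lemma \ref{lem-good}(1), $\bar r$ is $M$-good over a totally real field $D_1^+\subset M$. Since $n$ is even, the character $\delta\bar\eps^{\,1-n}$ is totally even. The obstruction to taking its square root lies in $H^2(G_{D_1^+},\pm1)$, and is trivial at the real places. So it is killed by a totally real quadratic extension $D_2^+/D_1^+$, which we can choose outside $M$. Let $\bar\eta$ be a square root over $D_2^+$.

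Then $\bar r\otimes\bar\eta$ has multiplier $\bar\eps^{\,1-n}$. Apply Theorem \ref{thm-pot} to it, and twist back by the Teichm\"uller lift of $\bar\eta^{-1}$. We get a totally real field $D_3^+$, linearly disjoint from $M$ over $D_1^+$, over which $(\bar r,\delta)$ has an ordinarily automorphic lift $s_1$.

Choose an imaginary quadratic field $\Q(\sqrt{-d_0})\not\subset MD_3^+$ in which $p$ and all primes below the ramified places of $s_1$ split. For $i\ge3$, we will write $D_i:=D_i^+(\sqrt{-d_0})$.

Choose a solvable totally real Galois extension $D_4^+/D_3^+$, linearly disjoint from $MD_3$, such that
\begin{itemize}
\item $r|_{G_{D_4^+}}$ is unramified outside $p$;
\item at each place $v\mid p$ of $D_4^+$, the representation $\bar r|_{G_v}$ is trivial, and
\[
\rho_v\sim\psi_{v,1}\oplus\dots\oplus\psi_{v,n}
\]
for some crystalline characters $\psi_{v,i}$.
\end{itemize}
Here and below, $\rho_v$ also denotes the restriction of the lift chosen in Step 1 at the place under $v$. Put $M_4:=MD_4^+$. Then $\bar r|_{G_{D_4^+}}$ is $M_4$-good, and $D_4\not\subset M_4$. By Step 1, $r^{\univ}|_{G_{D_4^+}}$ is unramified outside $p$.

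\textbf{Step 3.} \emph{A crystalline ordinary lift.}
Let $b$ be a multiple of $p-1$ larger than all differences of weights of the $\rho_v$. Put
\[
a_i:=\frac w2+(2i-n-1)\,b\qquad(1\le i\le n).
\]
At each place $v\mid p$ of $D_4^+$, the sum $\bigoplus_i\eps^{a_i}$ is a regular ordinary symplectic lift of $\bar r|_{G_v}$ with multiplier $\mu$. Form the ring of \S\ref{setup} over $D_4^+$ with these local lifts, allowing ramification only above $p$.

All points of the chosen local components are ordinary, by \S\ref{subsec-local}. So the restriction of the universal deformation to $G_{D_4}$ is of the type in Theorem \ref{thm-Thorne}(1), with $s_0=s_1|_{G_{D_4}}$. That theorem applies by Corollary \ref{cor-Thorne}. Lemma \ref{lem-finite}, with $t=1$, now gives a lift
\[
s:G_{D_4^+}\longrightarrow\GSp_n(\cO)
\]
of $\bar r$ with multiplier $\mu$, unramified outside $p$, and such that $s|_{G_v}\sim\bigoplus_i\eps^{a_i}$ for all $v\mid p$. By Theorem \ref{thm-Thorne}(2), $s|_{G_{D_4}}$ is automorphic.

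\textbf{Step 4.} \emph{Two induced representations.}
Choose a prime $q$ which is unramified in $M_4D_4$ and splits completely in $\Q(\zeta_{2n},p^{1/n})$. Let $C^+$ be the compositum of $D_4^+$ with the subfield of degree $n$ of $\Q(\zeta_q)$, and put $C:=C^+D_4$. Then $C^+/D_4^+$ is totally real, cyclic of degree $n$, split above $p$, and linearly disjoint from $M_4D_4$.

Choose two distinct places $u_1,u_2\nmid2p$ of $D_4^+$ which split completely in $M_4C^+$, with $u_2$ inert in $D_4$. By weak approximation, there is a quadratic character $\varphi$ of $G_{C^+}$ which is ramified at exactly one place above $u_1$, and trivial at all places above $u_2$. Put
\[
\bar\tau:=\Ind_{G_{C^+}}^{G_{D_4^+}}\bar\varphi .
\]
This representation is orthogonal, and its image has order prime to $p$ because $p\nmid2n$. The ramification above $u_1$ shows that the conjugates of $\varphi$ are distinct on $G_{M_4C^+}$. So $\bar\tau$ is absolutely irreducible on $G_{M_4}$. By Lemma \ref{lem-good}(3), $\bar r\otimes\bar\tau$ is $M'$-good, where $M'/M_4$ is cut out by $\bar\tau$. Since $u_2$ splits completely in $M'$, we have $D_4\not\subset M'$.

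For each place $v\mid p$ of $D_4^+$, choose a place $\tilde v$ of $D_4$ above it, and let $\tilde v_1,\dots,\tilde v_n$ be the places of $C$ above $\tilde v$. We claim that there are de Rham characters $\theta,\theta':G_C\to\cO^\times$ such that
\begin{itemize}
\item both lift $\bar\varphi|_{G_C}$, and $\theta\theta^c=\theta'\theta'^c=\eps^w$;
\item at $\tilde v_i$, the character $\theta$ has the weights of $\eps^{a_i}$, and $\theta'$ has the weights of $\psi_{v,i}$.
\end{itemize}
Indeed, prescribe the weights at the conjugate places so that conjugate weights add up to $w$. Since $C$ is CM, there is an algebraic Hecke character with these weights. Let $\theta_0$ be its $p$-adic character, multiplied by a Teichm\"uller character so that $\bar\theta_0=1$. Then $\theta_0\theta_0^c\eps^{-w}$ is invariant under $c$ and has finite $p$-power order. Divide $\theta_0$ by the square root of $p$-power order of this character, and multiply by $\varphi|_{G_C}$. This proves the claim.

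Put $t:=\Ind_{G_C}^{G_{D_4}}\theta$ and $t':=\Ind_{G_C}^{G_{D_4}}\theta'$. Both lift $\bar\tau|_{G_{D_4}}$. They satisfy $t^c\simeq t^\vee\otimes\eps^w$ and $t'^c\simeq t'^\vee\otimes\eps^w$.

\textbf{Step 5.} \emph{Comparison of tensor products.}
The characters $\theta\eps^{-a_i}$ and $\theta'\psi_{v,i}^{-1}$ of $G_{\tilde v_i}$ are de Rham with all weights zero, so they have finite order on inertia. Choose a solvable totally real Galois extension $D_5^+/D_4^+$, linearly disjoint from $M'D_4$, over which these characters become unramified with trivial reduction, and such that $t$ and $t'$ are unramified outside $p$ on $G_{D_5}$. By \S\ref{subsec-local}, at each place of $D_5$ above $\tilde v$ we have $t\sim s$ and $t'\sim\rho_v$. Hence
\begin{equation}\label{eq-swap}
\rho_v\otimes t\ \sim\ t'\otimes s\ \simeq\ s\otimes t'.
\end{equation}
These representations are regular, by the choice of $b$.

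Put $s_0:=(s\otimes t')|_{G_{D_5}}$. Its reduction is the restriction of the $M'D_5^+$-good representation $\bar r\otimes\bar\tau$, and $D_5\not\subset M'D_5^+$. In particular $s_0$ is irreducible. We have
\[
s\otimes t'=\Ind_{G_C}^{G_{D_4}}\bigl(s|_{G_C}\otimes\theta'\bigr).
\]
By Step 3, together with solvable base change and cyclic automorphic induction \cite{AC}, the representation $s_0$ is automorphic with multiplier $\mu\eps^w$; compare the proof of \cite[Prop.~4.1.1]{BLGGT}. It is crystalline above $p$ and unramified outside $p$. By Corollary \ref{cor-Thorne}, the ring $R'$ attached to $s_0$ in Theorem \ref{thm-Thorne}(3) is finite over $\cO$.

Now $(r^{\univ}\otimes t)|_{G_{D_5}}$ is a polarized deformation of $\bar s_0$ with multiplier $\mu\eps^w$, unramified outside $p$. For $v\mid p$, every $\Zpbar$-point $\rho'$ of $R_v$ satisfies $\rho'\sim\rho_v$. So \eqref{eq-swap} gives $\rho'\otimes t\sim s_0$ at the chosen places of $D_5$. As $R_v$ is reduced and $\cO$-flat, the local conditions defining $R'$ hold for $r^{\univ}\otimes t$. This deformation therefore arises from a map $R'\to R$, and Lemma \ref{lem-finite} completes the proof.
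\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm-field}]
The extension $F(\zeta_{2\ell},\zeta_p)/F$ is unramified outside $p\ell$. So we may assume that $F$ contains $E(\zeta_p)$, and use the notation of \S\ref{sec-Artin}.

For each $\lambda\in\widehat V$ with $c\lambda\neq\lambda$, let $r_\lambda$ be given by Theorem \ref{thm-Artin}. Let $\rho_\lambda$ be the lift of $\bar r_\lambda$ given by Theorem \ref{thm-lift}, with $D^+=E^+$. Put
\[
\rho:=\eps\oplus\bigoplus_\lambda\Ind_{G_{E^+}}^{G_\Q}\rho_\lambda ,
\]
regarded as a representation over $\Z_p$. It is crystalline at $p$, because $E^+/\Q$ is unramified at $p$.

Let $I\subset G_F$ be an inertia group at a place not dividing $p\ell$. Since $L/F$ is unramified outside $p$, Theorem \ref{thm-Artin}(1) shows that $r_\lambda$ is trivial on $I$. Hence so is $\rho_\lambda$. Every $G_\Q$-conjugate of $I$ is again such an inertia group, because $F/\Q$ is Galois. So $\rho$ is trivial on $I$.

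Finally, let $g$ be in the kernel of $\rho\bmod p$. Then $g$ fixes $E^+(\zeta_p)$, and it fixes each $\lambda$ by Theorem \ref{thm-Artin}(4). By Lemma \ref{lem-units}, $g$ acts trivially on $\widehat V$, and therefore on $F$.
\end{proof}

To pass from fields to torsion representations, we use the following lemma.

\begin{lemma}\label{lem-poly}
Let $G$ be a profinite group, $\rho:G\to\GL_d(\Z_p)$ a representation, and $T$ a torsion representation of $G$ on which $\ker\rho$ acts trivially. Then $T$ is a quotient of a $G$-stable lattice in a finite direct sum of representations $\Sym^j(\rho^{\oplus d})[1/p]$.
\end{lemma}

\begin{proof}
Put $H:=\rho(G)$, and let $G$ act on functions on $H$ by right translation. Choose an injection of abelian groups $i:T\to(\Z/p^a)^e$. Then $x\mapsto(h\mapsto i(hx))$ embeds $T$ equivariantly in $C(H,\Z/p^a)^e$.

Let $\mathcal P_m$ be the space of functions $H\to\Q_p$ given by polynomials of degree at most $m$ in the matrix entries. Let $\Lambda_m\subset\mathcal P_m$ be the lattice of functions with values in $\Z_p$. Then $\Lambda_m/p^a$ injects into $C(H,\Z/p^a)$. A locally constant function on $H$ extends to one on the space $\Z_p^{d^2}$ of all matrices, where polynomials are dense by Mahler's theorem. So $T\subset(\Lambda_m/p^a)^e$ for large $m$. Its preimage $\Lambda'\subset\Lambda_m^e$ is a stable lattice surjecting onto $T$.

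The space $\mathcal P_m^e$ is a quotient of $\bigl(\bigoplus_{j\le m}\Sym^j(\rho^{\oplus d})[1/p]\bigr)^e$. Choose a stable lattice in the latter whose image contains $\Lambda'$, and intersect it with the preimage of $\Lambda'$. The result is a stable lattice which surjects onto $\Lambda'$, and hence onto $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Under either hypothesis on $K$, the extension $K_S/\Q$ is Galois. So there is a finite Galois extension $F/\Q$, with $K\subset F\subset K_S$, such that $G_F$ acts trivially on the given torsion representation $T$. Choose $\ell\in S\smallsetminus\{p\}$, and let $\rho$ be given by Theorem \ref{thm-field}.

Since $F/K$ is unramified outside $S$, so is $\rho|_{G_K}$. This representation is crystalline above $p$, and its kernel acts trivially on $T$. Direct sums and symmetric powers of crystalline representations are crystalline. So Lemma \ref{lem-poly}, applied to $G=G_{K,S}$, gives a loose crystalline lift of $T$.
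\end{proof}

\begin{cor}\label{cor-local}
Let $\ell\neq p$ be a prime, and let $H/\Q_p$ be finite. Every torsion representation of $G_H$ is a quotient of a $G_H$-stable lattice in a $p$-adic representation of $G_{\Q,\{p,\ell\}}$ which is crystalline at $p$.
\end{cor}

\begin{proof}
By \cite{CC}, the map $G_{\Q_p}\to G_{\Q,\{p,\ell\}}$ is injective. So there is a finite Galois extension $F/\Q$, unramified outside $p\ell$, such that $G_F\cap G_H$ acts trivially on the given representation. Take $\rho$ from Theorem \ref{thm-field}, and apply Lemma \ref{lem-poly} to $\rho|_{G_H}$.
\end{proof}

\end{document}
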